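# The bosonic exclusion principle without convex relaxation: From saturating states to exact $w$-ensemble $N$-representability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional theories for bosonic excitations rest on ensembles with a prescribed spectrum $w$. For general system sizes, the one-particle reduced density matrices of such ensembles have so far been characterized only up to their convex hull. We remove this relaxation. For any number $r$ of non-vanishing weights, we prove that one finite list of linear constraints on the natural occupation numbers is necessary and sufficient, for all particle numbers $N\ge r$ and all dimensions of the one-particle Hilbert space. These lists form a hierarchy, and we give $2^{r-1}-1$ of their members in closed form. For $r=2$ and $r=3$ we obtain the complete solution for every $N\ge2$. It consists of one and four inequalities, respectively.

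## I. Introduction

The eigenvalues of the one-particle reduced density matrix (1RDM), the natural occupation numbers, decide whether a system of bosons is condensed [1]. They also fix the domain of the universal functional in reduced density matrix functional theory (RDMFT). For pure states of $N\geq2$ bosons they are restricted only by positivity and normalization. Excited states, however, are targeted through ensembles with a prescribed spectrum $w$ [2], and such ensembles cannot be fully condensed.

Liebert and Schilling [3] developed the corresponding bosonic RDMFT. They regarded the exact set of admissible 1RDMs as out of reach for realistic system sizes and characterized its convex hull. That hull is described by exclusion principle constraints which are independent of $N$ and of the number $d$ of orbitals, and whose general theory is due to Castillo *et al.* [4]. Extensions to spin [5] and to partial information about the state [6] also rely on relaxations.

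For each fixed $(N,d)$, the exact problem has a formal solution [7–11], which can be evaluated by computer for small systems [12]. These methods do not control how the answer grows with the system size. For fermions it grows without bound: already for pure states, no finite list of constraints covers all $d$ [9]. On the representation-theoretic side, individual plethysm multiplicities stabilize with $N$ [13], but at thresholds that depend on the partitions involved.

The goal of this work is to show that for bosons the exact problem has a solution of the same finite, size-independent form as the relaxed one. In Sec. II we state this result and recall the facet criteria of Ressayre [10] and Vergne and Walter [11]. In Sec. III we prove it by analyzing the states that saturate a constraint, deferring one estimate to the Appendix. Sec. IV presents the hierarchy of exact constraints, and Sec. V derives the complete lists for $r\le3$. Sec. VI discusses consequences for functional theories.

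## II. Exact $w$-ensemble $N$-representability

### A. Notation and main result

Let $\mathcal H_N=S^N\mathbb C^d$ with $d\geq2$. Fix $r\ge2$ and weights $w_1\ge\dots\ge w_r\ge0$ with sum one. We denote by $\mathcal E^1_N(w)$ the set of 1RDMs, normalized to $N$, of density operators on $\mathcal H_N$ with spectrum $(w_1,\dots,w_r,0,\dots)$. This set is unitarily invariant. It is therefore determined by the set $\Pi_{N,d}(w)$ of its ordered spectra $\lambda_1\ge\dots\ge\lambda_d\geq0$. We put $\lambda_i=0$ for $i>d$.

For $r=3$, the convex hull of $\mathcal E^1_N(w)$ is described by [3]

$$\lambda_1\le N-w_2-w_3,\qquad 2\lambda_1+\lambda_2\le 2N-w_2-2w_3. \tag{1}$$

Our result concerns $\mathcal E^1_N(w)$ itself.

**Main result.** *For every $r\geq 2$ there exist an integer $m_r$ and a finite list $\mathcal L_r$ of inequalities*

$$\sum_{i\ge2}h_i\lambda_i\ \ge\ \sum_{j=1}^rE_jw_j , \tag{2}$$

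*with coefficients independent of $N$, $d$ and $w$, such that the following holds.*

1. *Every $\lambda\in\Pi_{N,d}(w)$ satisfies $\mathcal L_r$, for all $N$ and $d$.*
2. *If $N\ge r$, every ordered non-negative $\lambda$ with sum $N$ that satisfies $\mathcal L_r$ belongs to $\Pi_{N,d}(w)$.*
3. *With $E_*=\max_jE_j>0$, the coefficients obey*

$$E_1=0,\qquad h_i\ge E_*/r\ \ (i\ge2),\qquad h_i=E_*/2\ \ (i>m_r). \tag{3}$$

*For $r\le3$, statement 2 holds for all $N\ge2$. The list $\mathcal L_2$ consists of the single inequality*

$$\lambda_1-\lambda_2\le N-2w_2, \tag{4}$$

*and $\mathcal L_3$ consists of*

$$\lambda_1-\lambda_2\le N-2w_2-w_3, \tag{5a}$$

$$\lambda_1-\lambda_3\le N-w_2-2w_3, \tag{5b}$$

$$\lambda_1-\lambda_2-\lambda_3\le N-2w_2-2w_3, \tag{5c}$$

$$3\lambda_1-3\lambda_2-\lambda_3+\lambda_4-\lambda_5\le 3N-4w_2-6w_3. \tag{5d}$$

In Eqs. (4) and (5), the normalization $\sum_i\lambda_i=N$ was used to remove the constant tail of $h$.

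### B. Purification and the spectral cone

As in Refs. [9, 14], we purify the ensemble with an ancilla $\mathbb C^r$:

$$\Psi=\sum_{j=1}^r\Psi_j\otimes e_j,\qquad \langle\Psi_j|\Psi_l\rangle=w_j\delta_{jl}. \tag{6}$$

Its two *marginals* are the 1RDM and the reduced operator of the ancilla. Allowing any norm, we collect their ordered spectra $(\lambda_2,\dots,\lambda_d;w_1,\dots,w_r)$ in a cone $\mathcal C_{N,d}$. The remaining occupation number is $\lambda_1=N\sum_jw_j-\sum_{i\ge2}\lambda_i$. We use the convexity theorem of Kirwan and Mumford [15, 16]:

**(F1)** For a finite-dimensional unitary representation of a product of unitary groups that contains the phases, the ordered spectra of the marginals (the moment map) of all vectors form a convex polyhedral cone.

One face of $\mathcal C_{N,d}$ can be determined directly:

**(W)** If $N\ge\max(2,r-1)$, every ordered non-negative $(\lambda,w)$ with $\lambda_1=\lambda_2$ lies in $\mathcal C_{N,d}$.

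By convexity, it suffices to treat $\lambda$ uniform on $k\ge2$ orbitals and $w$ uniform on $l\le r$ entries. We thus need an $l$-dimensional subspace of $S^N\mathbb C^k$ whose projector has a 1RDM proportional to the identity.

The cyclic shift of the orbitals splits the configuration states into orbits of size at most $k$, and the span of each orbit has this property. The orbit of the fully condensed configuration has size $k$. Since $N\ge2$, each of its $k$ Fourier combinations has this property on its own. We add other orbits until at most $k$ dimensions are missing, and fill these with Fourier combinations. This is possible because $l\le N+1\le\dim S^N\mathbb C^k$, which proves (W).

The cone also contains the pure condensate, so it is full-dimensional in this range of $N$.

### C. Criteria for valid inequalities and facets

To an inequality (2), with arbitrary real coefficients and $h_1=0$, we associate

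$$K=\sum_ih_i\,b_i^\dagger b_i-\sum_jE_j|e_j\rangle\langle e_j|. \tag{7}$$

We call $\sum_ih_in_i$ the *energy* of a configuration $(n_i)$. Thus $K\Psi=0$ means that each $\Psi_j$ contains only configurations of energy $E_j$. Let $\mathcal T$ be the negative spectral subspace of $K$.

An *inversion* is one of the following operators:

- $b_p^\dagger b_i$ with $i<p$ and $h_i>h_p$;
- $|e_j\rangle\langle e_l|$ with $l<j$ and $E_l<E_j$.

Inversions lower $K$. We denote their linear span by $\mathfrak n$.

A facet of $\mathcal C_{N,d}$ is *trivial* if it expresses the ordering or non-negativity of $\lambda$ or $w$. On any other facet, the points with strictly decreasing positive $\lambda$ and $w$ are dense. A vector whose marginals are diagonal and equal to such a point will be called a *facet state*.

The following criteria are proved in Ref. [11, Sec. 3], building on Ref. [10]. We apply them to $SU(d)\times U(r)$.

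**(F2)** If some $\Psi\in\ker K$ satisfies $\mathfrak n\Psi=\mathcal T$, then (2) holds on $\mathcal C_{N,d}$.

**(F3)** If $\mathcal C_{N,d}$ is full-dimensional and (2) defines a non-trivial facet, then every facet state obeys $K\Psi=0$, and $Z\mapsto Z\Psi$ is a bijection from $\mathfrak n$ to $\mathcal T$.

We need two consequences. First, for diagonal marginals and $Z=\sum z_{pi}b_p^\dagger b_i+\sum z'_{jl}|e_j\rangle\langle e_l|$, evaluating $\langle\Psi|[Z^\dagger,Z]|\Psi\rangle$ gives

$$\|Z\Psi\|^2-\|Z^\dagger\Psi\|^2=\sum|z_{pi}|^2(\lambda_i-\lambda_p)+\sum|z'_{jl}|^2(w_l-w_j). \tag{8}$$

Hence, for a facet state and any $0\ne\Phi\in\mathcal T$, there is a unique $Z\in\mathfrak n$ with

$$Z\Psi=\Phi,\qquad\text{and it satisfies}\qquad\|Z^\dagger\Psi\|<\|\Phi\|. \tag{9}$$

This $Z$ depends linearly on $\Phi$. If $K\Phi=-\delta\Phi$, it contains only inversions that lower $K$ by $\delta$.

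Second, the facet has codimension one and is spanned by marginals of vectors in $\ker K$. This implies rigidity:

**(R)** The equations $\sum_ih_in_i=E_j$, taken over all configurations with $|(n_i)\rangle\otimes e_j\in\ker K$, determine $(h,E)$ up to a factor.

## III. Determining the exact domain

In Secs. III A–C we fix $d$, assume $N>d(d-1)+r(r-1)$, and consider a non-trivial facet with a normalized facet state $\Psi$. The assumption on $N$ is removed in Sec. III D.

### A. The condensate orbital

We first show that $h_i>0$ for all $i\ge2$. Let $p$ be an orbital with minimal $h_p$. For this paragraph, subtract $h_p$ from all $h_i$ and $Nh_p$ from all $E_j$, which leaves $K$ unchanged. Then $E_*>0$. Otherwise, since all $\lambda_i$ and $w_j$ are positive, all coefficients would vanish.

Let $p'$ have minimal $h_{p'}$ among the remaining orbitals. If a configuration in $\Psi$ has $n$ bosons outside $p$, then $nh_{p'}\le E_*$. The configurations with $0,\dots,n-1$ bosons in $p'$ and all others in $p$ therefore have energy below $E_*$. Hence

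$$n\le\dim\mathcal T=\dim\mathfrak n\le\binom d2+\binom r2<\frac N2 .$$

It follows that $\lambda_p>N/2$, so $p=1$, and the minimum of $h$ is attained only there.

Consequently, no inversion involves orbital 1. We call the bosons outside this orbital *excitations* and label configurations by them: $|\varnothing\rangle$, $|p\rangle$, $|p,p'\rangle$, and so on. The elements of $\mathfrak n$ conserve the number of excitations.

If $E_1$ were positive, $|\varnothing\rangle\otimes e_1$ would lie in $\mathcal T$ but not in $\mathfrak n\Psi$. Thus $E_1=0$ and $\Psi_1\propto|\varnothing\rangle$. Orthogonality then gives $E_j>0$ for $j\ge2$.

### B. Orbitals of low energy

A *level* is the span of all orbitals $i\ge2$ with a common value of $h_i$. The key observation is that each low level uses up some of the $r$ ensemble states:

**(P)** Let $Y$ be a level of value $\eta$, and let $2\le k\le r$ satisfy $k\eta<E_*$. Assume that $k=2$ or that $Y$ is the lowest level. If $E_j=E_*$, then at least $\dim Y$ indices $l<j$ have $E_l=k\eta$.

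To prove this, let $\nu$ be the number of such indices, $n=\dim Y$ and $\delta=E_*-k\eta$. Let $X$ be the level of value $\eta+\delta$, possibly the zero space. Let $\chi$ be the component of $\Psi_j$ in $X\otimes S^{k-1}Y$.

For $\Phi\in S^kY\otimes e_j$, take $Z$ from (9) and let $z$ be its block mapping $X$ to $Y$. We restrict to those $\Phi$ for which the $\nu$ coefficients $z'_{jl}$ vanish. They form a subspace of dimension at least $\dim S^kY-\nu$, on which $\Phi=z\chi\otimes e_j$.

The component of $Z^\dagger\Psi$ in $S^2X\otimes S^{k-2}Y\otimes e_j$ equals $z^\dagger\chi\otimes e_j$. Indeed, any other contribution would require an ancilla state with $E_l=E_*+\delta$ or, for $k\ge3$, a level below $Y$. By (9), the form $\|z\chi\|^2-\|z^\dagger\chi\|^2$ is therefore positive definite on a space of dimension at least $\dim S^kY-\nu$.

Let $\alpha_a$ and $\beta_1\ge\dots\ge\beta_n$ be the natural occupation numbers of $\chi$ in $X$ and $Y$. Applying (8) to $\chi$ yields

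$$\dim S^kY-\nu\ \le\ \#\{(a,i):\alpha_a>\beta_i\}. \tag{10}$$

The nonzero $\alpha_a$ are the nonzero eigenvalues of the reduced operator $\rho$ of $\chi$ on $S^{k-1}Y$, and the $\beta_i$ are the occupation numbers of $\rho$. For $k=2$ the two lists coincide. The right side of (10) is then at most $\binom n2=\dim S^2Y-n$.

For $k\ge3$, compress $\rho$ to the configurations that occupy at least one of the natural orbitals $i,\dots,n$. This subspace has codimension $\dim S^{k-1}\mathbb C^{i-1}$. The compression has trace at most $(n-i+1)\beta_i$, so at most $n-i$ of its eigenvalues exceed $\beta_i$. By eigenvalue interlacing, the right side of (10) is at most

$$\sum_{i=1}^n\big(\dim S^{k-1}\mathbb C^{i-1}+n-i\big)=\dim S^kY-\dim S^{k-1}Y+\binom n2\le\dim S^kY-n .$$

In both cases $\nu\ge n$, which proves (P).

We now divide the orbitals $i\ge2$ into sets $B$, $M$ and $A$, according to whether $h_i$ is below, equal to or above $E_*/2$. At most $r-2$ of the $E_l$ lie strictly between $0$ and $E_*$. Applying (P) with $k=2$ to all levels in $B$, and with $k=2,\dots,r$ to the lowest level, gives

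$$|B|\le r-2,\qquad h_i\ge E_*/r\quad(i\ge2). \tag{11}$$

In particular, **all configurations in $\ker K\oplus\mathcal T$ have at most $r$ excitations.**

### C. The remaining orbitals

Let $\mathcal G$ be spanned by the vectors $|g\rangle\otimes e_l$, where $g$ is a configuration of excitations with energy below $E_l-E_*/2$. Such a $g$ involves only orbitals in $B$, so (11) gives $\dim\mathcal G\le g_r:=r4^r$. For $a\in A$, the vectors $b_a\Psi$ lie in $\mathcal G$. They are nonzero and mutually orthogonal, and hence $|A|\le\dim\mathcal G$.

Thus all but a bounded number of orbitals belong to $M$. It remains to bound the positions of the exceptional ones. In the Appendix we prove:

**(Q)** There is a constant $c_r$, depending only on $r$, such that at most $c_r$ orbitals of $M$ precede any orbital of $B$.

Suppose that $n$ orbitals of $M$ precede the last orbital of $A$. Then there are at most $|A||M|-n$ inversions between $A$ and $M$. By (Q), the number of all other inversions is at most

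$$\kappa_r=rc_r+\binom{g_r+r}{2}+\binom r2 .$$

On the other hand, the spaces $b_p^\dagger\mathcal G$ with $p\in M$ are mutually orthogonal subspaces of $\mathcal T$. From $\dim\mathcal T=\dim\mathfrak n$ we conclude

$$(\dim\mathcal G-|A|)\,|M|+n\le\kappa_r. \tag{12}$$

Therefore all orbitals of $A$ and $B$ have index at most some $m_r$, which establishes (3). Eq. (12) also shows that

$$|A|=\dim\mathcal G\qquad\text{for all sufficiently large }d. \tag{13}$$

### D. Arbitrary particle numbers and dimensions

*Finiteness.* Let $d>m_r$ and normalize $E_*=1$. By (3), at most $m_r+r$ numbers specify $(h,E)$. By (R) and (11), they are determined up to a factor by linear equations with integer coefficients of modulus at most $r$. Only finitely many $(h,E)$ can therefore occur.

We define $\mathcal L_r$ to consist of those that occur for infinitely many $d$. For all sufficiently large $d$ and all $N>d(d-1)+r(r-1)$, every non-trivial facet of $\mathcal C_{N,d}$ then belongs to $\mathcal L_r$. By construction, no member of the list can be omitted.

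*Necessity.* Orbitals with $\lambda_i=0$ are unoccupied, so appending zeros to $\lambda$ does not affect representability. Given a member of $\mathcal L_r$, we may thus assume that it defines a facet of $\mathcal C_{N',d}$ for some large $N'$.

Take a facet state and keep its components with at most $N$ excitations. Adjust the number of bosons in orbital 1 so that the total is $N$. Since $\mathfrak n$ conserves the number of excitations, the resulting vector satisfies the hypothesis of (F2). This proves statement 1.

*Sufficiency.* Let $N\ge r$, let $(\lambda,w)$ satisfy $\mathcal L_r$, and write $\mu=(\lambda_2,\dots,\lambda_d)$ and $|\mu|=\sum_{i\geq2}\lambda_i$. Append zeros until $d$ is sufficiently large, and choose $N'>\max\{N,\,d(d-1)+r(r-1)\}$. Then $(\mu,w)\in\mathcal C_{N',d}$, because all facet inequalities hold.

Let $s\in[0,1]$ be minimal with $(s\mu,w)\in\mathcal C_{N',d}$. We claim that $(s\mu,w)\in\mathcal C_{N,d}$. If $s\mu=0$, the point describes a pure condensate and the claim is clear. Otherwise it lies on a non-trivial facet, since decreasing $s$ preserves all trivial inequalities. As a limit of facet states, it is represented by some $\Psi\in\ker K$ with diagonal marginals.

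This $\Psi$ has at most $r\le N$ excitations. We may therefore lower the occupation of orbital 1 by $N'-N$ in every configuration, keeping the amplitudes. This changes neither the ancilla marginal nor the 1RDM on the orbitals $i\ge2$. The matrix elements between orbital 1 and the others vanish, because $K\Psi=0$ and $h_i\neq h_1$. Finally, $N-s|\mu|\ge s\lambda_2$, so the spectrum is still ordered. This proves the claim.

If $\mu=0$, we are done. Otherwise set $t=N/(|\mu|+\lambda_2)\ge1$. The point $(t\mu,w)$ has equal first and second occupation numbers, so it lies in $\mathcal C_{N,d}$ by (W). Since $s\le1\le t$, convexity gives $(\mu,w)\in\mathcal C_{N,d}$. This proves statement 2.

The threshold on $N$ cannot be lowered below $r-1$. For $N<r-1$ and $d=2$, no state of rank $r$ exists. Yet $\lambda=(N/2,N/2)$ satisfies $\mathcal L_r$ whenever $w$ is close enough to $(1,0,\dots,0)$.

## IV. Exact bosonic exclusion principle

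The exact constraints form a hierarchy, as the relaxed ones do [3, 4]: every member of $\mathcal L_r$ is obtained from a member of $\mathcal L_{r+1}$ by setting $w_{r+1}=0$.

To see this, note that a non-trivial facet remains one when $N$ increases, since only the inequality $\lambda_1\ge\lambda_2$ depends on $N$. For large $N$, the cone for $r$ weights is the facet $w_{r+1}=0$ of the cone for $r+1$ weights. Each of its non-trivial facets is thus a face of codimension two of the larger cone. It lies in exactly one further facet, which is non-trivial and belongs to $\mathcal L_{r+1}$ for large $d$.

Part of the hierarchy can be written down for all $r$. For every $S\subseteq\{2,\dots,r\}$ we have

$$\lambda_1-\sum_{i\in S}\lambda_i\ \le\ N-1+w_1-\sum_{i\in S}w_i. \tag{14}$$

This is (2) with $h_i=2$ for $i\in S$, $h_i=1$ for all other $i\ge2$, and $E_j=h_j$. To prove it, we may assume $d\geq r$ and apply (F2) to

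$$\Psi=|\varnothing\rangle\otimes e_1+\sum_{j\ge2}|j\rangle\otimes e_j .$$

The space $\mathcal T$ is spanned by the $|\varnothing\rangle\otimes e_j$ with $j\ge2$ and the $|p\rangle\otimes e_j$ with $j\in S$ and $p\notin S$. The former are produced by $|e_j\rangle\langle e_1|$. The latter are produced by $b_p^\dagger b_j$ if $j<p$, and by $|e_j\rangle\langle e_p|$ if $p<j$. All of these operators are inversions, so (14) follows.

For $S\ne\varnothing$, $N\geq2$, $d>r$ and distinct positive weights, (14) defines a facet. Start from $\Psi_1=\sqrt{w_1}|\varnothing\rangle$ and $\Psi_j=\sqrt{w_j}|j\rangle$. For one $j\in S$, transfer small weights $t_p$ from $|j\rangle$ to the configurations $|p,p\rangle$ with $p\notin S$, $p\geq2$. Choose $t_{r+1}\ge\dots\ge t_d$ to preserve the ordering.

The marginals stay diagonal and (14) stays saturated, while $\lambda_p$ increases by $2t_p$ and $\lambda_j$ decreases by $\sum_pt_p$. As $j$ and the $t_p$ vary, these displacements span the hyperplane defined by (14). Hence $\mathcal L_r$ contains these $2^{r-1}-1$ inequalities.

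Together they read

$$\lambda_1+\sum_{j=2}^r\max(w_j-\lambda_j,0)\ \le\ N-1+w_1. \tag{15}$$

The relaxed theory yields this bound without the sum [3]. Eq. (15) is a bosonic counterpart of Klyachko's bound on the largest eigenvalue of a bipartite state [8, Theorem 6.3.1], which Morelli recently extended [17]. Doubly excited configurations were used to construct inner bounds on pure-state polytopes in Ref. [18].

## V. Complete inequalities for small numbers of non-vanishing weights

We now classify the facets for $r\le3$ and large $d$, where (13) applies.

First suppose that $B$ is empty, and normalize $E_*=2$. Then $\ker K$ contains only the condensate, single excitations and pairs of excitations in $M$. A value strictly between 1 and 2 among the $h_i$ and $E_j$ could be varied without violating the equations in (R). Thus all $h_i$ and $E_j$ with $i,j\ge2$ equal 1 or 2.

By (13), $|A|$ is the number of $j$ with $E_j=2$, and so $\dim\mathcal T=r-1+|A||M|$. Equating this with the number of inversions gives

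$$\#\{(p,a)\in M\times A:\ p<a\}=\#\{(l,j):\ l<j,\ E_l=1,\ E_j=2\}. \tag{16}$$

### A. $r=2$ non-vanishing weights

By (11), $B$ is empty. We have $E=(0,2)$ and $|A|=1$, and (16) forces $A=\{2\}$. The only constraint is therefore (14) with $S=\{2\}$, which is Eq. (4).

### B. $r=3$ non-vanishing weights

If $B$ is empty, $(E_2,E_3)$ equals $(2,1)$, $(1,2)$ or $(2,2)$. Eq. (16) then forces $A=\{2\}$, $\{3\}$ or $\{2,3\}$, respectively. These are the inequalities (5a)–(5c), which are facets by Sec. IV.

Otherwise $B=\{y\}$ by (11), and we normalize $h_y=1$. By (P) and (11), $E_2=2<E_3=E_*\le3$.

Suppose $E_*<3$. The configurations of energy 2 are $|y,y\rangle$ and single excitations. Those of energy $E_*$ are single excitations, pairs in $M$, and pairs $|y,a\rangle$ with $h_a=E_*-1$. Since every orbital is occupied, all $h_i$ lie among the five distinct values $1$, $E_*/2$, $E_*-1$, $2$ and $E_*$. Then $E_*$ could be varied, contradicting (R). Hence $E_*=3$.

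Now $\mathcal G$ is spanned by $|\varnothing\rangle\otimes e_2$, $|\varnothing\rangle\otimes e_3$ and $|y\rangle\otimes e_3$. By (13), the vectors $b_a\Psi$ form a basis of $\mathcal G$. So $A$ consists of one orbital $u$ with $h_u=3$ and two orbitals $x<x'$ with value 2. Every facet state has the form

$$\Psi_2=|\alpha\rangle+\beta|y,y\rangle,\qquad \Psi_3=\tau|u\rangle+|y,\xi\rangle+\phi+\sigma|y,y,y\rangle, \tag{17}$$

where $\alpha,\xi\in\mathrm{span}(x,x')$ and $\phi$ consists of pairs in $M$. On $\mathrm{span}(x,x')$ the 1RDM equals $|\alpha\rangle\langle\alpha|+|\xi\rangle\langle\xi|$. Therefore

$$\lambda_x\ge\|\alpha\|^2,\qquad \lambda_{x'}\le\|\xi\|^2,\qquad \lambda_y=2|\beta|^2+\|\xi\|^2+3|\sigma|^2. \tag{18}$$

In particular, $y<x'$.

There are $2+|M|$ configurations of energy below 2 and $5+2|M|$ of energy below 3. Thus $\dim\mathcal T=7+3|M|$. The inversions are bounded as follows:

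- The ancilla contributes three.
- The orbitals $u,x,y,x'$ contribute at most four among themselves, because $y<x'$.
- Each $p\in M$ contributes at most three, because $x'<p$ and $p<y$ exclude each other.

All these bounds must be attained. Hence $u<x<y<x'$, and each $p\in M$ lies either between $x$ and $y$ or after $x'$. The first option is impossible. Indeed,

$$w_3-\|\phi\|^2\ge\lambda_u>\lambda_x\ge w_2-|\beta|^2$$

implies $|\beta|^2>\|\phi\|^2$, so that $\lambda_y>2\|\phi\|^2=\sum_{p\in M}\lambda_p$. We obtain

$$(h_2,h_3,\dots)=(3,2,1,2,\tfrac32,\tfrac32,\dots),\qquad E=(0,2,3),$$

which is (5d).

This last candidate is indeed valid. Apply (F2) to

$$\Psi=|\varnothing\rangle\otimes e_1+(|x\rangle+|y,y\rangle)\otimes e_2+(|u\rangle+|y,x'\rangle)\otimes e_3 .$$

Inversions out of $e_1$ produce the condensate terms of $\mathcal T$. Those out of $u$ and $x$ produce its singly excited terms, and those out of $x'$ produce $|y,p\rangle\otimes e_3$ for $p\in M$. Finally, $|e_3\rangle\langle e_2|$ supplies $|y,y\rangle\otimes e_3$, up to a singly excited term.

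Inequality (5d) is also irredundant. For $w=(\frac13,\frac13,\frac13)$, the vector $\lambda=(N-\frac45,\frac4{15},\frac4{15},\frac4{15},0,\dots)$ satisfies (5a)–(5c) but violates (5d).

It remains to treat $N=2$. Statement (W) still applies, so the argument of Sec. III D only requires representing each facet point with at most two excitations. The only obstacle is the last term in (17). We replace

$$\big(\|\alpha\|^2,|\beta|^2,\|\xi\|^2,|\sigma|^2\big)\ \to\ \big(\|\alpha\|^2-|\sigma|^2,\ |\beta|^2+|\sigma|^2,\ \|\xi\|^2+|\sigma|^2,\ 0\big).$$

This preserves $w$, $\lambda_y$ and $\lambda_x+\lambda_{x'}$. By (18) and $\lambda_x\ge\lambda_y$, the new value of $\|\xi\|^2$ lies in $[\lambda_{x'},\lambda_x]$. The Schur–Horn theorem then provides vectors with the new norms for which $|\alpha\rangle\langle\alpha|+|\xi\rangle\langle\xi|=\mathrm{diag}(\lambda_x,\lambda_{x'})$. This completes the proof of the main result.

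## VI. Consequences for functional theories

The main result determines the domain of the unrelaxed $w$-ensemble functional of Ref. [3]. In particular, the 1RDM of the $w$-ensemble of the lowest eigenstates obeys $\mathcal L_r$, for any Hamiltonian.

The difference from the relaxed domain does not vanish for large systems. For $r=2$, suppose that the non-condensed bosons are spread evenly over $k$ orbitals. The relaxed constraint permits a depletion $N-\lambda_1=w_2$ for every $k$. By (4), the true minimum for $N\geq 2$ is

$$N-\lambda_1=\frac{2k}{k+1}\,w_2 ,$$

which approaches twice the relaxed value.

The new constraints are specific to the natural orbital basis. The diagonals of the 1RDMs in a fixed basis already form a convex set, by the convexity theorem for torus actions [19]. For the site occupations of lattice density functional theory, the constraints of Ref. [3] thus remain complete.

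## VII. Summary and Conclusions

We have shown that the exact bosonic one-body $w$-ensemble $N$-representability problem is governed by a finite list of inequalities that depends only on the number $r$ of weights. The list is complete for all $d$ and all $N\ge r$, in contrast to the fermionic situation. The underlying mechanism is that each non-trivial facet is realized by states with at most $r$ bosons outside the condensate, and that all but a bounded number of orbitals enter its inequality with the same coefficient.

For $r\le3$, the range that Ref. [3] identifies as most relevant in practice, Eqs. (4) and (5) solve the problem for every $N\ge2$. For $r\ge4$ we have proved that the finite list exists and given the members (14), but we have not enumerated it. Our proof does not give a useful numerical bound on $m_r$, and the case $N=r-1$ remains open for $r\geq4$.

## Appendix: Position of the orbitals of low energy

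We prove (Q) by reducing it to a model whose size is bounded in terms of $r$. Here $b(v)$ annihilates a boson in the orbital $v$.

### 1. An estimate for a finite model

Let $W$ and $R$ be finite-dimensional Hilbert spaces, with $\dim R\le r$, carrying Hermitian operators $h$ and $\hat E$. Their eigenspaces are again called levels. Let $E_*$ be the largest eigenvalue of $\hat E$, and let $Y$ be a level of $W$ with value $\eta<E_*/2$. Consider

$$(S^2W\oplus\mathbb C^r)\otimes R .$$

One-particle operators on $W$ act as zero on the summand $\mathbb C^r$, which is assigned the energy $E_*$. Define $K$ as the energy minus $\hat E$. Its negative subspace $\tilde{\mathcal T}$ lies in $S^2W\otimes R$.

A vector $\tilde\Psi=\chi\oplus\phi\in\ker K$ has marginals $\gamma$ on $W$ and $\omega$ on $R$, which are block diagonal in the levels. On the $K$-lowering operators $Z\in\mathfrak{gl}(W)\oplus\mathfrak{gl}(R)$, define

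$$D(Z)=\|Z\tilde\Psi\|^2-\|Z^\dagger\tilde\Psi\|^2 .$$

We call $\tilde\Psi$ *tight* if $D$ is positive definite on a subspace of dimension $\dim\tilde{\mathcal T}$. We claim that there is a constant $C$, depending only on the model, such that all tight vectors obey

$$\|\phi\|^2\le C\,\lambda_{\min}(\gamma|_Y). \tag{A1}$$

List the eigenvalues of $\gamma$ and $\omega$, ordered within each level, in a vector $v$. Apply (F1) to the unitary groups of the levels acting on $\ker K$. It shows that the vectors $v$ form a polyhedral cone. Both $\lambda_{\min}(\gamma|_Y)$ and $\|\phi\|^2=\mathrm{Tr}\,\omega-\frac12\mathrm{Tr}\,\gamma$ are non-negative linear functions on it.

By (8), tightness means that there is a set $I$ of $\dim\tilde{\mathcal T}$ $K$-lowering transitions, each leading from a strictly larger to a strictly smaller occupation. There are finitely many such sets. Fix one, together with a point $v_0$ satisfying its strict inequalities.

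The corresponding weak inequalities define a finitely generated subcone. Checking (A1) on its generators, we see that it suffices to exclude a point $v$ of this subcone with $\lambda_{\min}(\gamma|_Y)=0$ and $\|\phi\|^2>0$.

Suppose that such a $v$ exists. For small $\epsilon>0$, choose $\tilde\Psi$ with diagonal marginals given by $v+\epsilon v_0$. On the span of the transitions in $I$, Eq. (8) gives

$$D(Z)\ge c\,\epsilon\|Z\|^2 \tag{A2}$$

with $c>0$ independent of $\epsilon$. Thus $Z\mapsto Z\tilde\Psi$ maps this span injectively into $\tilde{\mathcal T}$, and hence onto it.

Call an orbital *small* if its entry in $v$ vanishes. Amplitudes of $\tilde\Psi$ involving small orbitals are $O(\sqrt\epsilon)$. Let $Y'\ne0$ and $X'$ be the spans of the small orbitals in $Y$ and in the level of value $E_*-\eta$.

Let $e\in R$ be a unit eigenvector for the largest eigenvalue of the reduced operator of $\phi$. It satisfies $\hat Ee=E_*e$, and its eigenvalue is at least $\|\phi\|^2/r$, which stays bounded away from zero.

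Choose a Schmidt pair $x\in X'$, $y\in Y'$ of the component of $\chi$ in $X'\otimes Y'\otimes e$, with coefficient $s=O(\sqrt\epsilon)$. If $X'=0$, put $s=0$ and $x=0$. Now solve

$$Z\tilde\Psi=|y,y\rangle\otimes e$$

in the span of $I$. Then $D(Z)\le1$ and $\|Z^\dagger\tilde\Psi\|\le1$.

By (8), the first bound implies that the coefficients of $Z$ connecting a small orbital with one that is not small are $O(1)$. The second bound, applied to the summand $\phi$, gives $\|Z_R^\dagger e\|=O(1)$ for the part $Z_R$ of $Z$ acting on $R$. Also $Z_Re=0$, since $E_*$ is maximal. With $\zeta=\langle y|Z|x\rangle$, we find

$$1=\langle y,y;e|Z\tilde\Psi\rangle=\sqrt2\,s\,\zeta+O(\sqrt\epsilon), \tag{A3}$$

$$\langle x,x;e|Z^\dagger\tilde\Psi\rangle=\sqrt2\,s\,\bar\zeta+O(\sqrt\epsilon). \tag{A4}$$

Eq. (A3) forces $s\ne0$ and $|\zeta|^2\ge c'/\epsilon$ for some $c'>0$. Hence $D(Z)\ge cc'$ by (A2). But (A3) and (A4) together give $\|Z^\dagger\tilde\Psi\|\ge1-O(\sqrt\epsilon)$, so that $D(Z)=O(\sqrt\epsilon)$. This contradiction proves (A1).

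The model enters (A1) only through the dimensions and order of its levels, the choice of $Y$, and the sign of $K$ on each product of levels. For bounded $\dim W$ and $\dim R$ there are finitely many such data, so $C$ can be chosen uniformly.

### 2. Reduction to the model

Return to a facet state $\Psi$. Let $y\in B$ belong to the level $Y$ of value $\eta$, and put $\delta=E_*-2\eta>0$. Define

$$W=\mathrm{span}\{i\ge2:\ h_i\in\eta+\delta\mathbb Z\},\qquad R=\mathrm{span}\{e_l:\ E_l\in E_*+\delta\mathbb Z\}.$$

Since $E_*/2=\eta+\delta/2$, the space $W$ contains no orbital of $M$. Hence $\dim W\le g_r+r$. Let $\chi$ be the component of $\Psi$ in $S^2W\otimes R$.

We also write $M$ for the span of its orbitals. Let $\Psi^{(k)}$ be the component of $\Psi$ with exactly $k$ bosons in $M$, where $k\le2$. In $\Psi^{(1)}$ all other excitations lie in $B$, while $\Psi^{(2)}\in S^2M\otimes R$. Therefore

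$$M'=\{f\in M:\ b(f)\Psi^{(1)}=0\}$$

has codimension at most $g_r$ in $M$, and

$$M''=\{f\in M':\ b(f)\Psi^{(2)}\in M'\otimes R\}$$

has codimension at most $rg_r$ in $M'$. Let $\phi$ be the component of $\Psi$ in $S^2M'\otimes R$. For $f\in M''$ we have $b(f)\Psi=b(f)\phi$.

Suppose that $n$ orbitals of $M$ precede $y$. Their span meets $M''$ in dimension at least $n-(r+1)g_r$, and each unit vector in this intersection has occupation at least $\lambda_y$. Thus

$$2\|\phi\|^2\ge\big(n-(r+1)g_r\big)\lambda_y. \tag{A5}$$

Since $\phi$ has Schmidt rank at most $r$, we may regard it as a vector in $\mathbb C^r\otimes R$. We show that $\chi\oplus\phi$ is tight.

Let $0\neq\Phi\in\tilde{\mathcal T}\subseteq\mathcal T$, and take $Z$ from (9). On $S^2W\otimes R$, all eigenvalues of $K$ are multiples of $\delta$. Hence $Z$ changes $K$ only by multiples of $\delta$, and it does not connect $W$ or $R$ to their orthogonal complements. Its restriction $\tilde Z$ to $W$ and $R$ has the following properties:

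- $\tilde Z\chi=\Phi$ and $\tilde Z\phi=0$.
- $\tilde Z^\dagger\chi$ is the component of $Z^\dagger\Psi$ in $S^2W\otimes R$.
- $\tilde Z^\dagger\phi$ is the component of $Z^\dagger\Psi$ in $S^2M'\otimes R$. An orbital transition could contribute there only from a term of $\Psi^{(1)}$ with a boson in $M'$, and no such term exists.

Consequently $D(\tilde Z)\ge\|\Phi\|^2-\|Z^\dagger\Psi\|^2>0$. The map $\Phi\mapsto\tilde Z$ is linear and injective, so $\chi\oplus\phi$ is tight.

The occupation of $y$ in $\chi$ is at most $\lambda_y$, so (A1) gives $\|\phi\|^2\le C\lambda_y$. Combining this with (A5) and $\lambda_y>0$, we obtain

$$n\le(r+1)g_r+2C=:c_r ,$$

which proves (Q).
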